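\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\cls}{\mathsf{class}}
\newcommand{\emit}{\mathsf{emit}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title{Optimally Streaming Greedy Parsing\\ in Constant Time per Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{optimally streaming} parser for a regular expression writes each bit of the greedy parse as soon as the input read so far determines it. Grathwohl, Henglein and Rasmussen gave such a parser with running time $O(2^{m\log m}+mn)$ for expressions of size $m$ and inputs of length $n$.

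We reduce both terms and obtain time $2^{m/4+O(\sqrt{m\log m})}+O(n)$, where $m$ counts the nodes of the syntax tree and the constants do not depend on the alphabet. After preprocessing, each input symbol takes constant worst-case time, plus constant time per bit written. The algorithm extends to all finite transducers under greedy disambiguation.

We also show that the constant $1/4$ cannot be lowered without an exponential speed-up of every nondeterministic in-place computation, and that compiling a transducer to a streaming string transducer can require $2^{\Omega(m\log m)}$ states.
\end{abstract}

\section{Introduction}

The greedy parse of a string under a regular expression (RE) can be written as a sequence of bits, one for each choice, with $0$ for the preferred alternative. When the string arrives as a stream, we would like to see each bit as early as possible. How early that is depends on both the input and the expression. Under $(\ta\ta)^*\tb+\ta^*\tb$ the first bit is unknown until the $\tb$ arrives. Under $(\ta+\tb)^*+\ta^*\tb$ it is known before anything is read, because the left alternative matches everything that the right one does.

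Grathwohl, Henglein and Rasmussen \cite{GHR14} (Paper~B of the dissertation \cite{Ras17}) defined optimally streaming parsing and achieved it in time $O(2^{m\log m}+mn)$. Their parser maintains a tree of partial paths, at a cost of $O(m)$ per symbol, and prunes it using a table of all reachable \emph{ordered} sets of automaton states. We know of no later improvement. By comparison, a deterministic automaton recognizes the language in constant time per symbol and needs only unordered sets.

We show that optimally streaming parsing has essentially the worst-case cost of building and running that automaton. Our contributions are as follows.
\begin{enumerate}
\item An optimally streaming parser with running time
\[
2^{k/2+O(\sqrt{k\log k})}\,m^{O(1)}+O(n)
\]
for any transducer of size $m$ with $k$ symbol transitions. For an RE with $m$ nodes this is $2^{m/4+O(\sqrt{m\log m})}+O(n)$. A symbol that causes $z$ bits to be written takes worst-case time $O(1+z)$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
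\item A matching conditional lower bound for REs over two letters. Any smaller constant in place of $1/4$ or $1/2$ would let every nondeterministic machine that works within its $N$ input bits be simulated in time $O(2^{cN})$, for a single $c<1$ (Theorem~\ref{thm:lower}).
\item A proof that the $2^{O(m\log m)}$ states of the Kleenex determinization \cite{Kleenex} are necessary, up to the constant in the exponent (Proposition~\ref{prop:sst}). A smaller finite control therefore cannot give the first result.
\end{enumerate}

The parser rests on three ideas. First, only the earliest unresolved choice needs to be tested, and the test compares two states of a minimized deterministic automaton. Second, the order of the active states is recomputed only once per block of input, and blocks are made to end where few states are active. Third, all that must be kept of an old order is a monotone map, which fits in a constant number of words.

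\paragraph{Outline.}
Section~\ref{sec:prelim} states the problem, and Section~\ref{sec:pos} removes $\epsilon$-transitions. Section~\ref{sec:cover} gives the test for a single choice. Section~\ref{sec:blocks} shows how to maintain the order of states. Section~\ref{sec:alg} presents the parser and the main theorem, and Section~\ref{sec:ex} an example. The lower bounds are in Section~\ref{sec:lower}, and related work is discussed in Section~\ref{sec:related}.

\section{Preliminaries}\label{sec:prelim}

We write $s\pre t$ if $s$ is a prefix of $t$, and call two strings \emph{incomparable} if neither is a prefix of the other. Bit strings are ordered lexicographically by $<$, a proper prefix being smaller. We say that $s$ is \emph{left of} $t$ if $s<t$ and they are incomparable. Logarithms are binary.

\begin{definition}[Transducer]
A \emph{transducer} is a finite directed graph with an initial and a final state. Each state has one of the following:
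two outgoing $\epsilon$-transitions, which write $0$ and $1$;
one outgoing $\epsilon$-transition, which writes nothing;
one outgoing \emph{symbol transition}, which reads a letter and writes nothing;
or no outgoing transition. The final state is of the last kind. The \emph{code} of a path is the bit string it writes.
\end{definition}

These are the oracle machines of \cite{Kleenex}. We write $m$ for the number of states and $k$ for the number of symbol transitions. The construction in \cite{GHR14} turns an RE with $m$ syntax tree nodes into a transducer with $O(m)$ states, whose accepting paths write the bit-codes of parse trees. It has one symbol transition for each occurrence of a letter, so $k\le(m+1)/2$.

\medskip\noindent\textbf{Proviso.} The accepted language is nonempty and $k\ge1$.

\begin{definition}[Optimal streaming \cite{GHR14,Kleenex}]
The \emph{greedy code} of an accepted word is the least code of an accepting path that reads it and contains no cycle of $\epsilon$-transitions. If $w$ is a prefix of an accepted word, $O(w)$ is the longest common prefix of the greedy codes of all accepted words that begin with $w$.

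A parser is \emph{optimally streaming} if it has written exactly $O(w)$ after reading any such $w$, and completes the greedy code when an accepted word is followed by the end marker $\$$. On the first symbol that makes acceptance impossible it writes $\sharp$ and stops.
\end{definition}

Our model is the unit-cost word RAM with multiplication and words of $\Omega(m+\log n)$ bits. Letters are small integers, and output may be written a word at a time. The model of \cite{GHR14} likewise has unit-cost access to exponentially large tables. We use four published results.
\begin{description}
\item[(R1)] The language equivalence classes of a deterministic automaton with $D$ states and $\sigma$ letters can be computed in time $O(\sigma D\log D)$ \cite{Hop71}.
\item[(R2)] A dictionary on $D$ one-word keys with constant worst-case lookup time can be built deterministically in time $O(D\log D)$, given some constants that depend only on the key length and are computable in time polynomial in it \cite{HMP01}.
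\item[(R3)] A first-in first-out queue of monoid elements can support insertion, eviction and a query for the product of its contents, each in worst-case $O(1)$ time and monoid operations, using linear space \cite{THS21}.
\item[(R4)] The subset construction on a one-letter automaton with $N$ states reaches at most $2^{O(\sqrt{N\log N})}$ subsets \cite[Lemma~3]{MO25}.
\end{description}

\section{Position Automata}\label{sec:pos}

We pass to the position automaton \cite{Glu61}, keeping the codes.

\begin{definition}[Positions and runs]
The \emph{positions} are the symbol transitions, a start position $\iota$ whose target is the initial state, and an end position $f$ whose source is the final state and whose letter is $\$$. For positions $p\ne f$ and $r\neq\iota$, the \emph{label} $\lambda(p,r)$ is the least code of a cycle-free $\epsilon$-path from the target of $p$ to the source of $r$, if there is one.

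A \emph{run} from $r_0$ on $a_1\cdots a_j$ is a sequence $r_1\cdots r_j$ such that $r_i$ has letter $a_i$ and $\lambda(r_{i-1},r_i)$ is defined for all $i$. It \emph{ends} at $r_j$. Its code is $\lambda(r_0,r_1)\cdots\lambda(r_{j-1},r_j)$.
\end{definition}

Labels have $O(m)$ bits. They can be found in polynomial time by taking, at each choice, the $0$-transition whenever the goal remains reachable that way without revisiting a state. An $\epsilon$-path from a given state to a state without $\epsilon$-transitions is determined by its code and cannot be prolonged. Hence distinct such paths have incomparable codes, and in particular the labels out of a position are pairwise incomparable. An $\epsilon$-cycle lies between two consecutive symbol transitions, so the greedy code of $w$ is the least code of a run from $\iota$ on $w\$$.

Delete all positions from which no run leads to $f$, and let $Q$ be the set that remains. Let $\delta(S,v)$ be the set of ends of runs on $v$ from members of $S$, and let $L(S)=\{z\mid f\in\delta(S,z)\}$. Then $L(S)=\emptyset$ only if $S=\emptyset$.

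For $q\in\delta(p,x)$, let $\Lambda(p,x,q)$ be the least code of a run from $p$ on $x$ ending at $q$; we call that run a \emph{least run}. If $\delta(p,v)\ne\emptyset$, let $O_p(v)$ be the longest common prefix of the strings $\Lambda(p,vz,f)$ for $z\in L(\delta(p,v))$. The parser has to write $O(w)=O_\iota(w)$, where $w$ may now end in $\$$.

\begin{lemma}[Runs]\label{lem:runs}\leavevmode
\begin{enumerate}
\item[(a)] If neither of two runs from $p$ is a prefix of the other, their codes are incomparable.
\item[(b)] Prefixes and suffixes of least runs are least runs.
\item[(c)] Let $\rho$ be a run from $p$ on $x$ ending at $q$. If $\delta(p,xv)\neq\emptyset$ and $\code(\rho)\pre O_p(xv)$, then $\delta(q,v)\ne\emptyset$ and $O_p(xv)=\code(\rho)\,O_q(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the labels at the first step where the runs differ are incomparable. By (a), replacing a prefix or suffix with a smaller run on the same word between the same positions makes the whole code smaller, which gives (b). For (c), the least run on each $xvz\in L(p)$ begins with $\rho$ by (a), and continues with the least run from $q$ on $vz$ by (b). Conversely, $vz\in L(q)$ implies $xvz\in L(p)$.
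\end{proof}

\section{Coverage}\label{sec:cover}

The parser of \cite{GHR14} checks, for every active state, whether it is covered by the states that precede it. We check only the next bit of output.

\begin{definition}[Cuts]
For a bit string $s$, let $\Cut_p(x,s)=\{q\in\delta(p,x)\mid\Lambda(p,x,q)<s\}$. Equivalently, this is the set of ends of runs from $p$ on $x$ with code less than $s$. A \emph{seed} is a set $\Cut_p(a,s)$ where $a$ is a single letter. Let $\D$ consist of $\emptyset$ and all sets $\delta(Z,v)$ with $Z$ a seed, and let $D=|\D|$.
\end{definition}

A nonempty seed is determined by $p$ and its member with the largest label, so there are $O(k^2)$ seeds. Each $\delta(p,a)$ is a seed, so $\delta(p,v)\in\D$ for $v\ne\epsilon$. The family $\D$ is the state set of a deterministic automaton. By (R1) and (R2), in time $D\,m^{O(1)}$ we can build a constant-time function $\cls$ on $\D$ such that $\cls(A)=\cls(A')$ if and only if $L(A)=L(A')$.

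The following count is that of Martynova and Okhotin \cite{MO25}, applied to several starting sets.

\begin{lemma}\label{lem:count}
$D\le 2^{k/2+O(\sqrt{k\log k})}$.
\end{lemma}
\begin{proof}
All positions in a member of $\D$ have the same letter. Let $a$ be a letter with the most positions. Any other letter has at most $(k+1)/2$ positions, so the other letters account for $O(k2^{k/2})$ members. Every remaining member is $\delta(S,a^j)$, where $S$ is one of those members or a seed. For each $S$, (R4) bounds the number of such sets by $2^{O(\sqrt{k\log k})}$.
\end{proof}

\begin{lemma}[Fork test]\label{lem:fork}
Let $\delta(p,xv)\ne\emptyset$ and $y\pre O_p(xv)$. Suppose that some run from $p$ on $x$ has a code that properly extends $y$. Put $A=\delta(\Cut_p(x,y1),v)$. Then $A\in\D$, and
\[
y1\pre O_p(xv)\iff A=\emptyset,\qquad
y0\pre O_p(xv)\iff L(A)=L(\delta(p,xv)).
\]
\end{lemma}
\begin{proof}
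All runs in this proof start from $p$. Let $\rho r$, with $r$ a position, be the shortest prefix of the given run whose code is longer than $y$, and let $j\le|x|$ be its length. Write $y=\code(\rho)y'$.

No run of length at least $j$ has a code that is a prefix of $y$. Indeed, by Lemma~\ref{lem:runs}(a) such a run would begin with $\rho r$, whose code is too long. So the first $j$ steps of a run decide whether its code is less than $y1$. It follows that $A=\Cut_p(xv,y1)$.

No run on $xv$ has a code left of $y$. Such a run could be continued to $f$, giving an extension of $xv$ whose least code does not begin with $y$. Therefore $A$ is the set of ends of runs on $xv$ whose code begins with $y0$. All these runs begin with $\rho$, again by Lemma~\ref{lem:runs}(a). Let $p'$ be the end of $\rho$, and write $xv=x'av'$ with $|x'|=j-1$. Then $A=\delta(\Cut_{p'}(a,y'1),v')\in\D$.

Finally, let $z\in L(\delta(p,xv))$. The least code on $xvz$ properly extends $y$. It begins with $y0$ exactly when some run on $xvz$ has a code beginning with $y0$, that is, when $z\in L(A)$. Since $L(A)\subseteq L(\delta(p,xv))$, and $L(A)$ is empty only if $A$ is, both equivalences follow.
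\end{proof}

\begin{definition}[Tries and meeting nodes]
For $x\neq\epsilon$ with $\delta(p,x)\ne\emptyset$, let $T(p,x)$ be the compacted trie of the pairwise incomparable strings $\Lambda(p,x,q)$, $q\in\delta(p,x)$. We identify nodes with bit strings. The \emph{top} node is the longest common prefix of the leaves, and the internal nodes, each with a $0$-child and a $1$-child, are called \emph{forks}.

If $\delta(p,xv)\ne\emptyset$, then each string $\Lambda(p,xvz,f)$ extends a leaf, by Lemma~\ref{lem:runs}(b). The \emph{meeting node} $\mu(p,x,v)$ is the lowest common ancestor of the leaves that arise in this way as $z$ varies.
\end{definition}

Three facts follow directly from the definition.
\begin{description}
\item[(M1)] $\mu(p,x,v)\pre O_p(xv)$, with equality if the meeting node is a fork.
\item[(M2)] Extending $v$ can only move the meeting node downwards.
\item[(M3)] At a fork $y\pre\mu(p,x,v)$, the meeting node is at or below the $b$-child if and only if $yb\pre O_p(xv)$.
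\end{description}

\begin{lemma}\label{lem:poly}
Given $\cls$, each of $T(p,x)$, $\mu(p,x,v)$ and $O_p(v)$ can be computed in time polynomial in $m$ and the lengths of the words involved.
\end{lemma}
\begin{proof}
Compute the strings $\Lambda(p,x,q)$ letter by letter, using Lemma~\ref{lem:runs}(b). Find the meeting node by descending from the top, using (M3) and the fork test.

Let $v\ne\epsilon$ and $y=\mu(p,v,\epsilon)$. If $y$ is a fork, then $O_p(v)=y$. If $y$ is the leaf $\Lambda(p,v,q)$, then $O_p(v)=y\,O_q(\epsilon)$ by Lemma~\ref{lem:runs}(c).

It remains to compute $O_q(\epsilon)$, which is empty for $q=f$. Otherwise consider the letters $a$ with $\delta(q,a)\ne\emptyset$. If there are at least two, then the least runs from $q$ to $f$ use at least two different first steps. So $O_q(\epsilon)$ is the longest common prefix of the labels of those steps, which is the longest common prefix of the strings $\mu(q,a,\epsilon)$. If there is only one letter $a$, then $O_q(\epsilon)=O_q(a)$. This may call for $O_r(\epsilon)$, in which case $L(q)=aL(r)$. A shortest word of $L(q)$ has length at most $|Q|$, so the recursion has depth at most $|Q|$.
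\end{proof}

\section{Blocks and Snapshots}\label{sec:blocks}

Fix a constant $0<\eta\le1$. From here to Theorem~\ref{thm:main}, hidden constants may depend on $\eta$ but on nothing else. Let $K=\max(k+2,K_0)$ and $h=\lfloor\eta K/3\rfloor$, where $K_0$ is a constant large enough that $h\ge\eta K/4$ and $(3+\log K)^2\le h/2$. Sets of positions are stored as $K$-bit masks, divided into $O(1)$ \emph{pieces} of at most $h$ bits.

\subsection{Tabulated words}

Let $\sigma$ be the number of letters occurring in $Q$, including $\$$, and let $k_a$ be the number of positions with letter $a$. Any other letter causes immediate failure.

\begin{definition}[Light and silent words]
The \emph{weight} of a letter is
\[
\ell(a)=2+\min\bigl(\lceil\log(K/k_a)\rceil,\lceil\log\sigma\rceil\bigr),
\]
and the weight of a word is the sum of the weights of its letters. A word is \emph{light} if its weight is at most $h$. It is \emph{silent} if some run on it has an empty code. Let $U$ be the set of words $xz$ with $x$ light or silent and $z$ light.
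\end{definition}

The light words, the silent words and $U$ are all closed under taking prefixes. We have
\begin{equation}\label{eq:weights}
\sum_a2^{-\ell(a)}\le\tfrac12,\qquad k_a\le 8K2^{-\ell(a)},\qquad \ell(a)\le3+\log K .
\end{equation}
Thus a heavy letter takes up much of a table index, but few positions are active after it.

\begin{lemma}
$|U|\le2^{2h}K^{O(1)}$, and the words of $U$ have length $O(K)$.
\end{lemma}
\begin{proof}
By \eqref{eq:weights}, the sum of $2^{-\text{weight}}$ over all words is at most $2$. So there are at most $2^{h+1}$ light words. An empty label is a prefix of every string, so it is the only label out of its position. Hence the runs from $p$ with empty code are prefixes of one another. They repeat no position, since $f$ is reachable from every position. So there are $O(K^2)$ silent words, each of length at most $K$.
\end{proof}

We represent a word of $U$ by its node in a trie of $U$, which stores its length and whether it is light or silent. Appending a letter takes constant time. For all $p\in Q$ and $x\in U$ we tabulate the following, wherever defined.
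\begin{itemize}
\item $\delta(S,x)$, for every subset $S$ of a piece.
\item For every subset $S$ of a piece with $S\subseteq\delta(p,x)$, the member $q$ with least $\Lambda(p,x,q)$, and its rank in $\delta(p,x)$ under that order.
\item $T(p,x)$, with each node's string in packed form. A fork $y$ also stores $\Cut_p(x,y1)$. A leaf $y=\Lambda(p,x,q)$ stores $q$ and $\Cut_p(x,y)$.
\item $O_p(x)$ in packed form, and $\mu(p,x',v)$ for every factorization $x=x'v$.
\end{itemize}
We also tabulate the counting and selection of bits in $h$-bit strings. By Lemma~\ref{lem:poly} all this takes time $2^{3h}m^{O(1)}\le2^{\eta k}m^{O(1)}$. Combining the pieces, we can now find $|S|$ and $\delta(S,x)$ for any $S\subseteq Q$ and $x\in U$ in constant time. We can also list any subset of $\delta(p,x)$ in the order of $\Lambda(p,x,\cdot)$ in constant time per member.

\subsection{Snapshots}

\begin{definition}[Snapshot]
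The \emph{snapshot} of $w$ is the list $\pi[1],\dots,\pi[d]$ of the members of $\delta(\iota,w)$, in increasing order of $\Lambda(\iota,w,\cdot)$, together with the masks $H[r]=\{\pi[1],\dots,\pi[r]\}$ for $0\le r\le d$. Its \emph{size} is $d$. The \emph{step map} of a word $x$ at this snapshot is
\[
g(r)=|\delta(H[\min(r,d)],x)|,\qquad 0\le r\le K .
\]
\end{definition}

Each cut $S=\Cut_\iota(w,s)$ equals $H[\,|S|\,]$, so a cut is identified by its cardinality. Step maps belong to the monoid of nondecreasing maps $g$ on $\{0,\dots,K\}$ with $g(0)=0$. We store such a map in unary, as the $2K$-bit string that has $g(r)$ ones before its $r$th zero, for $1\le r\le K$, and no ones after its $K$th zero.

\begin{lemma}[Monotone maps]\label{lem:maps}
With tables built in time $2^{2h}K^{O(1)}$, these maps can be evaluated and composed in constant time.
\end{lemma}
\begin{proof}
Evaluation amounts to selecting the $r$th zero. Let $X$ and $Y$ store $g$ and $g'$, both padded with zeros. Scan $X$. On a $0$, write $0$. On a $1$, copy the ones of $Y$ up to its next zero, and skip that zero. This writes $g'(g(r))$ ones before the $r$th zero, so it produces $g'\circ g$. The procedure has two control states and reads one bit per step. At most $2K$ steps write nothing, so $4K$ steps suffice. A table indexed by the state and the next $h$ bits of each string performs $h$ steps at once.
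\end{proof}

\begin{lemma}[Snapshot update]\label{lem:update}
Let $x\in U$ end in the letter $a$, and let $\delta(\iota,wx)\ne\emptyset$. From the snapshot $(\pi,H,d)$ of $w$ we can compute the snapshot $(\pi',H',d')$ of $wx$ and the step map $g$ of $x$ in at most $c_1K2^{-\ell(a)/2}$ instructions, for a constant $c_1$. Moreover, $\delta(H[r],x)=H'[g(r)]$ for $0\le r\le d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:runs}, the least run on $wx$ to $q$ passes, at the end of $w$, through the first $\pi[r]$ with $q\in\delta(\pi[r],x)$. Hence $\pi'$ is obtained by listing, for $r=1,\dots,d$, the set
\[
N_r=\delta(H[r],x)\setminus\delta(H[r-1],x)
\]
in the order of $\Lambda(\pi[r],x,\cdot)$. This proves the last claim.

We find the nonempty $N_r$ from left to right by bisection, discarding an interval $(i,j]$ when $\delta(H[i],x)=\delta(H[j],x)$. At depth $t$, at most $\min(2^t,d')\le\sqrt{2^td'}$ intervals are retained. Summing over $t\le\lceil\log K\rceil$ gives $O(\sqrt{Kd'})$ constant-time tests.

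Each new entry $\pi'[j]\in N_r$ then costs constant time. We list it, form $H'[j]$, and set bit $j+r-1$ in the initially zero string for $g$. The total is $O(\sqrt{Kd'})$, and $d'\le k_a\le8K2^{-\ell(a)}$ by \eqref{eq:weights}.
\end{proof}

\subsection{Scheduling}

A \emph{round} is the processing of one input symbol. The parser holds the snapshot of some prefix of the input, initially the empty prefix. The rest of the input read so far is the \emph{tail} $u$. A \emph{job} applies Lemma~\ref{lem:update} with $x$ equal to the tail at the time the job starts. Its \emph{level} is the weight of the last letter of $x$. It writes to a second pair of arrays, so it can be abandoned at no cost.

Let $c=\lceil72c_1/\eta\rceil$. At the end of a round that reads $a$, the parser does the following.
\begin{enumerate}
\item If no job is running and $u$ is neither light nor silent, start a job. If a job of level less than $\ell(a)$ is running, abandon it and start a new one.
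\item Execute $c$ instructions of the running job, if there is one.
\item If the job has finished, \emph{install} its snapshot. Its word $x$ is then called a \emph{block}, and it is removed from the front of the tail.
\end{enumerate}
For step 3 the parser maintains, as a second trie node, the text read since the running job started.

\begin{lemma}[Schedule]\label{lem:schedule}
The tail and the text read since the running job started always belong to $U$. No block is light or silent. The sizes of the installed snapshots sum to $O(n)$.
\end{lemma}
\begin{proof}
A \emph{phase} begins with a round in which a job starts while none is running, and ends with the next installation. We show by induction on the rounds that the text read during a phase is light.

Within a phase the levels of successive jobs strictly increase. Each letter read has weight at most the level of the job executed in its round. By induction, the jobs started in earlier rounds work on words of $U$, so Lemma~\ref{lem:update} applies to them. A job of level $\ell$ thus accounts for at most $c_1K2^{-\ell/2}/c+1$ rounds, counting the present one. The total weight is at most
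\[
\sum_{1\le\ell\le3+\log K}\ell\Bigl(\frac{c_1K2^{-\ell/2}}{c}+1\Bigr)\le\frac{9c_1K}{c}+(3+\log K)^2\le h .
\]
The text read since a job started is a suffix of the text of the phase, so it is light. In particular the tail is light after an installation. After any other round that leaves no job running, the tail is light or silent by step 1. So the tail always consists of a light or silent word followed by a light word.

A block has as a prefix the tail with which the first job of its phase started. That word is neither light nor silent, and so neither is the block. Finally, a job spends at least $d'$ instructions on a snapshot of size $d'$, and only $c$ instructions are executed per round.
\end{proof}

\section{Algorithm}\label{sec:alg}

The parser divides the input read so far as
\[
w=w_0\,x_1\cdots x_t\,u .
\]
Here $w_0$ consists of the blocks whose parse is settled, $x_1,\dots,x_t$ is a queue of pending blocks, and $u$ is the tail. The installed snapshot $(\pi,H,d)$ is that of $w_0x_1\cdots x_t$. Earlier snapshots are discarded. The step maps of $x_2,\dots,x_t$ are kept in the queue of (R3), so by Lemma~\ref{lem:maps} their composition $G$ is available in constant time. For $t\le1$ it is the identity.

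The parser also stores a position $p$, a mask $B$, a counter $e$ and, if $t\ge1$, a node $y$ of $T(p,x_1)$ called the \emph{cursor}.

\begin{definition}[Invariant]
There is a run $\rho$ from $\iota$ on $w_0$, ending at $p$, such that:
\begin{enumerate}
\item[(i)] the output so far is $\code(\rho)$ followed by $e$ further bits, and it is a prefix of $O(w)$;
\item[(ii)] $B=\Cut_\iota(w_0,\code(\rho))$;
\item[(iii)] if $t\ge1$, then $y\pre\mu(p,x_1,x_2\cdots x_tu)$.
\end{enumerate}
\end{definition}

Initially $w_0=u=\epsilon$, $t=0$, $p=\iota$, $B=\emptyset$ and $e=0$. The operation $\emit(s)$ writes the bits of $s$ after the first $e$, if there are any, and sets $e\gets\max(e,|s|)$. The parser calls $\emit(O_\iota(\epsilon))$ and then runs Algorithm~\ref{alg:round} on each symbol, including the end marker.

\begin{algorithm}[ht]
\caption{One round, reading the symbol $a$.}\label{alg:round}
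\begin{algorithmic}[1]
\State $u\gets ua$; \quad $R\gets\delta(H[d],u)$
\If{$R=\emptyset$} write $\sharp$ and stop \EndIf
\Loop
  \If{$t=0$} $\emit(O_p(u))$; \textbf{exit loop}
  \ElsIf{$y$ is a leaf $\Lambda(p,x_1,q)$}
    \State $\emit(y)$; \quad $e\gets e-|y|$; \quad $B\gets\delta(B,x_1)\cup\Cut_p(x_1,y)$; \quad $p\gets q$ \label{l:leaf}
    \State move $x_1$ from the queue to $w_0$, and renumber the queue
    \If{$t\geq1$} evict the step map of $x_1$; \quad $y\gets$ top of $T(p,x_1)$ \EndIf
  \Else
    \State $r\gets|\delta(B,x_1)\cup\Cut_p(x_1,y1)|$; \quad $A\gets\delta(H[G(r)],u)$ \label{l:cut}
    \If{$A=\emptyset$} $y\gets$ the $1$-child of $y$
    \ElsIf{$\cls(A)=\cls(R)$} $y\gets$ the $0$-child of $y$
    \Else\ $\emit(y)$; \textbf{exit loop}
    \EndIf
  \EndIf
\EndLoop
\State perform the three scheduling steps of Section~\ref{sec:blocks}
\If{a block $x$ was installed, leaving the tail $u$}
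  \If{$t=0$} $y\gets\mu(p,x,u)$ \textbf{else} insert the step map of $x$ \label{l:install} \EndIf
  \State append $x$ to the queue
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness]\label{lem:correct}
Algorithm~\ref{alg:round} preserves the invariant, and the output is $O(w)$ when the loop exits.
\end{lemma}
\begin{proof}
We have $R=\delta(\iota,w)$, so failure is reported at the right time. Otherwise, reading a letter preserves the invariant, since $O(w)$ can only grow and (M2) holds. By (i) and Lemma~\ref{lem:runs}(c),
\begin{equation}\label{eq:root}
O(w)=\code(\rho)\,O_p(x_1\cdots x_tu).
\end{equation}
This settles the case $t=0$.

Let $t\ge1$. A run on $w_0$ other than $\rho$ has a code incomparable with $\code(\rho)$. So by (ii), for every bit string $s$,
\begin{equation}\label{eq:cut}
\Cut_\iota(w_0x_1,\code(\rho)s)=\delta(B,x_1)\cup\Cut_p(x_1,s).
\end{equation}

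Suppose that $y$ is a leaf. By (iii) and (M1), $\code(\rho)y\pre O(w)$. Extend $\rho$ by the least run from $p$ on $x_1$ to $q$. Line~\ref{l:leaf} then restores (i), and by \eqref{eq:cut} it restores (ii). The top of the next trie satisfies (iii).

Suppose that $y$ is a fork, and let $S=\Cut_\iota(w_0x_1,\code(\rho)y1)$. By \eqref{eq:cut}, line~\ref{l:cut} computes $r=|S|$. So $S$ consists of the first $r$ entries in the snapshot of $w_0x_1$. Applying the last claim of Lemma~\ref{lem:update} to $x_2,\dots,x_t$ in turn gives $\delta(S,x_2\cdots x_t)=H[G(r)]$. Hence $A=\delta(S,x_2\cdots x_tu)$.

Now apply Lemma~\ref{lem:fork} to the position $\iota$, the words $w_0x_1$ and $x_2\cdots x_tu$, and the string $\code(\rho)y$. It shows that $A\in\D$, so $\cls(A)$ is defined. It also shows that the two tests decide whether $O(w)$ continues after $\code(\rho)y$ with $1$, with $0$, or not at all. In the first two cases (iii) is preserved, by \eqref{eq:root} and (M3). In the third case $O(w)=\code(\rho)y$, and this is the output after $\emit(y)$.

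An installation does not change $w$ or $w_0$. If the queue was empty, line~\ref{l:install} establishes (iii). Otherwise $x_1$ and the word following it are unchanged.
\end{proof}

To state the space bound, let the \emph{lag} $\Delta$ be the number of letters of $w$ that follow the longest initial part of $w$ on which the greedy runs of all accepted extensions agree.

\begin{theorem}\label{thm:main}
Fix $0<\eta\le1$. Every transducer of size $m$ with $k$ symbol transitions has a deterministic optimally streaming parser with the following properties.
\begin{enumerate}
\item Preprocessing takes time $(D+2^{\eta k})\,m^{O(1)}$.
\item A round that writes $z$ bits takes time $O(1+z)$ in the worst case.
\item The total time on an input of length $n$ is $(D+2^{\eta k})\,m^{O(1)}+O(n)$.
\item Between rounds the parser holds its read-only tables and $O(k+\Delta\log(2\sigma)/k)$ words.
\end{enumerate}
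The hidden constants depend only on $\eta$.
\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lem:correct}, and the preprocessing was bounded in Sections~\ref{sec:cover} and~\ref{sec:blocks}. By Lemma~\ref{lem:schedule}, every word used as a table index lies in $U$. So apart from writing output, each loop iteration and the rest of each round take constant time. It remains to count iterations.

\emph{One round.} If $t=0$ at the start of the round, there is one iteration. If the cursor is a leaf at the start, it was set by line~\ref{l:install} in the preceding round. Then $t=1$ and there are two iterations.

Otherwise the cursor is a fork, and the output so far is exactly $\code(\rho)y$. This follows from the exit of the preceding loop, or from line~\ref{l:install} and (M1). While $t\ge1$, the length $|\code(\rho)y|$ never decreases and never exceeds $|O(w)|$, so it grows by at most $z$. It grows strictly whenever the cursor moves to a child. An iteration that dequeues a block and does not increase this length either empties the queue or moves the cursor to an empty top node. Such a node is a fork, because no block is silent. In both cases the next iteration exits or increases the length. So there are at most $2z+2$ iterations.

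\emph{All rounds.} At most $n+1$ iterations exit, and at most $n+1$ dequeue a block. Each block $x$ is at the front of the queue once, with a single position $p$. The cursor then descends fewer than $|\delta(p,x)|$ times, and $|\delta(p,x)|$ is at most the size of the snapshot installed with $x$. By Lemma~\ref{lem:schedule} there are $O(n)$ descents in all. The output is a prefix of the code of a run with at most $n+1+K$ steps, so it has $O(m(n+K))$ bits. It is copied from packed strings in $O(n)$ calls, which takes time $O(n+K)$.

\emph{Space.} The installed snapshot and the running job take $O(K)$ words, and each pending block takes $O(1)$ words. The word $w_0$ and the run $\rho$ are not stored. If $t\ge2$ between rounds, the cursor is the meeting node and is a fork, so the greedy runs already disagree within $x_1$. The blocks $x_2,\dots,x_t$ therefore lie within the last $\Delta$ letters. Each has weight greater than $h$, so $t\le1+\Delta(3+\log\sigma)/h$.
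\end{proof}

\begin{corollary}\label{cor:main}
Optimally streaming greedy parsing can be done in time $2^{k/2+O(\sqrt{k\log k})}m^{O(1)}+O(n)$ for transducers, and in time $2^{m/4+O(\sqrt{m\log m})}+O(n)$ for REs with $m$ nodes.
\end{corollary}
\begin{proof}
Take $\eta=1/2$ and apply Lemma~\ref{lem:count}. For REs, use $k\le(m+1)/2$.
\end{proof}

\section{Example}\label{sec:ex}

We illustrate the fork test on $(\ta\ta\ta+\ta\ta)^*$, which is also treated in \cite{GHR14}. Number the letter occurrences $1,\dots,5$. From each of $\iota$, $3$ and $5$, the labels to $1$, $4$ and $f$ are $00$, $01$ and $1$. The labels from $1$ to $2$, from $2$ to $3$ and from $4$ to $5$ are empty.

After one $\ta$ the output is $0$, and the next bit depends on the fork $y=0$. The test compares $A=\Cut_\iota(\ta^j,01)$ with $R=\delta(\iota,\ta^j)$:
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
A&\{1\}&\{2\}&\{3\}&\{1,4\}&\{2,5\}\\
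R&\{1,4\}&\{2,5\}&\{1,3,4\}&\{1,2,4,5\}&\{1,2,3,4,5\}\\
\text{a word in }L(R)\setminus L(A)&\ta\$&\$&\ta\$&\$&\text{none}
\end{array}
\]
The two classes first coincide at the fifth letter, so that is when the second bit, $0$, is written. The test never asks in which order the members of $A$ or $R$ were reached. The parser needs that order only to find $A$ for the next fork without rereading the input.

\section{Lower Bounds}\label{sec:lower}

A parser has to read its input and write its output, so the costs after preprocessing in items 2 and 3 of Theorem~\ref{thm:main} are optimal. An unconditional superpolynomial bound on the total time would separate $\mathsf{P}$ from $\mathsf{PSPACE}$, since $O(w)$ can be computed with polynomially many language inclusion tests. We give a reduction that preserves the constant in the exponent.

\begin{definition}[In-place machine]
An \emph{in-place machine} is a nondeterministic one-tape Turing machine with tape alphabet $\{0,1\}$. Its head stays on the $N$ cells that initially hold the input, and it can sense the first and the last of them.
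\end{definition}

Searching the configuration graph decides acceptance in time $2^NN^{O(1)}$. We know of no general simulation with a smaller constant in the exponent.

\begin{theorem}\label{thm:lower}
Let $c\ge0$. Suppose that, given an RE over $\{\ta,\tb\}$ with $m$ nodes and a word $w$ of length $n$, one can decide in time $2^{cm/4}(m+n)^{O(1)}$ whether $O(w)$ begins with $0$. Then for every $c'>c$, the language of every in-place machine can be decided in time $O(2^{c'N})$.
\end{theorem}

Since $k\le(m+1)/2$, the same conclusion follows from time $2^{ck/2}(m+n)^{O(1)}$.

\begin{proof}
We describe the invalid computations of a machine $M$ by an RE, following Meyer and Stockmeyer \cite{MS72}, and arrange that each tape cell costs about four nodes.

Fix a large constant $\kappa$ and divide the tape into $N'=\lceil N/\kappa\rceil$ groups of $\kappa$ cells, the last possibly shorter. A letter of an alphabet $\Gamma$ records the contents of a group, the offset of the head if it is in the group, and whether the group is the last. Thus $|\Gamma|\le2^{\kappa+O(\log\kappa)}$.

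A deterministic finite \emph{controller} simulates one step of $M$ in each pass over the groups. It reads pairs $\tau_i=(\gamma_i,\alpha_i)$, where $\gamma_i\in\Gamma$ and $\alpha_i$ is advice from a finite set that depends only on $M$. After each pair it produces the updated group $\gamma_i'$. The advice selects the move of $M$. It also announces when the head is about to enter the current group from the right, and the controller checks this on reading the next group. The first pass has blank advice and only copies. The controller accepts at the end of a pass if $M$ is in an accepting state and no check has failed.

Call $\tau_1\cdots\tau_t$ \emph{consistent} if $\gamma_{i+N'}=\gamma_i'$ for all $i\le t-N'$. Then $M$ accepts its input if and only if the $N'$ pairs describing the initial tape can be extended to a consistent sequence that the controller accepts.

Choose an even $s_0=\kappa+O(\log\kappa)$ with $\binom{s_0}{s_0/2}\ge|\Gamma|$. Let $\beta$ map $\Gamma$ injectively to words of length $s_0$ with exactly $s_0/2$ letters $\ta$. Then $\gamma\ne\gamma'$ if and only if, for some $j$, the $j$th letter of $\beta(\gamma')$ is $\ta$ and that of $\beta(\gamma)$ is $\tb$. Let $\enc(\gamma,\alpha)$ be $\beta(\gamma)$ followed by a fixed-length code for $\alpha$. Its length is $s=\kappa+O(\log\kappa)$.

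The following two languages are regular and do not depend on $N$, so they have REs of constant size.
\begin{itemize}
\item $F$ matches the words that do not encode a sequence accepted by the controller.
\item $P$ matches the words $\enc(\tau_1\cdots\tau_i)\,z$ such that $i\ge1$, $|z|<s_0$, and letter number $|z|+1$ of $\beta(\gamma_i')$ is $\ta$.
\end{itemize}
Put
\[
V=P\,(\ta+\tb)^{s(N'-1)}\,\tb\,(\ta+\tb)^*,\qquad E=(F+V)+(\ta+\tb)^*,
\]
with the power written out. In a match of $V$ against an encoded sequence, the displayed $\tb$ falls on letter number $|z|+1$ of $\beta(\gamma_{i+N'})$. So $V$ matches an encoded sequence exactly when it is inconsistent. The words not matched by $F+V$ are therefore the encodings of consistent accepted sequences.

Let $w$ encode the $N'$ initial pairs. Every word is matched by $E$, and its greedy code begins with $0$ exactly when $F+V$ matches it. Hence $O(w)$ begins with $0$ if and only if $M$ does not accept. We have $n=O(N)$ and
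\[
m=4s(N'-1)+O(1)\le4\bigl(1+O(\tfrac{\log\kappa}{\kappa})\bigr)N+O(1),
\]
where the additive constant depends on $M$ and $\kappa$. Taking $\kappa$ large proves the theorem.
\end{proof}

The second bound is unconditional. A \emph{streaming string transducer} (SST) \cite{AC10} is a deterministic finite automaton with string registers. The registers cannot be tested, and each is used at most once in every simultaneous update and in the final output. In \cite{Kleenex} the greedy code is computed by an SST whose states are the shapes of path trees.

\begin{proposition}\label{prop:sst}
For each $d\ge3$ there is a transducer of size $O(d)$ over four letters such that every SST computing its greedy code has at least $d!$ states.
\end{proposition}
\begin{proof}
The transducer first chooses one of $d$ main states $1,\dots,d$. From each main state, a binary tree of choices leads to the final state or to one transition per letter. The letter $\mathtt r$ permutes the main states cyclically, $\mathtt t$ swaps $1$ and $2$, and $\mathtt s$ fixes every state. The letter $\mathtt x$ fixes every state except $1$, which has no transition on it. Choose the trees so that reading $\mathtt s$ writes two bits at state $1$ and one bit at state $2$.

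A word over $\{\mathtt r,\mathtt t\}$ leaves one path at each main state. The initial choices order these paths, and all $d!$ orders of the states occur. Let $w$ and $w'$ give different orders, and let $i,j$ be two states that they order differently. Some word $z$ over $\{\mathtt r,\mathtt t,\mathtt x\}$ takes $i$ to $1$ and $j$ to $2$ and kills the paths from all other states. The greedy codes of $wz\mathtt s^N$ and $w'z\mathtt s^N$ then differ in length by $N-O(1)$.

Suppose an SST were in the same state after $w$ and $w'$. Its outputs on any common continuation would be obtained by substituting the two register contents into the same string, in which each register occurs at most once. Their lengths would differ by an amount bounded independently of $N$, a contradiction.
\end{proof}

\section{Related and Future Work}\label{sec:related}

The problem, the ordering of active states, and the use of coverage to decide when a bit is safe all come from \cite{GHR14}. A snapshot is the leaf list of that paper's path tree, without pruning by coverage. Kleenex \cite{Kleenex} extends the method to transducers and is optimally streaming in time $O(mn)$ on cover-free ones. Theorem~\ref{thm:main} needs no such assumption. Earlier parsers read the whole input before producing a parse \cite{DF00,FC04,GHNR13}. Among them, that of Dub\'e and Feeley \cite{DF00} already uses a table of unordered state sets.

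The exponent $k/2$ is due to Martynova and Okhotin \cite{MO25}, who show that $2^{k/2+o(k)}$ states are necessary and sufficient for a deterministic automaton equivalent to an RE with $k$ letter occurrences. Tabulating pieces of a state set goes back to Myers \cite{Mye92}. Bille and Thorup \cite{BT09}, and recently Bille and G{\o}rtz \cite{BG26}, also tabulate over short input strings. Those algorithms decide matching with small tables and save polylogarithmic factors from $mn$. The unary representation of monotone maps is the degree sequence encoding familiar from succinct trees \cite{Jac89}.

Earliest output has recently been studied for other problems. Dalirrooyfard and Ye \cite{DY26} perform longest-match tokenization without delay in linear time, using a queue that answers automaton transition queries on the pending input. Gienieczko, Mu\~noz, Murlak and Paperman \cite{GMMP26} give earliest query answering on streamed trees with constant update time. Both treat the size of the automaton as a constant. In our setting the point of queueing monotone maps is that the time per symbol is independent of that size.

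Theorem~\ref{thm:lower} refines the classical reduction of \cite{MS72}. It starts from in-place computation and makes no assumption about satisfiability. In particular it does not rely on the Exponential Time Hypothesis, whose refutation is reported in the introduction of \cite{BG26}.

The optimality of our exponent remains conditional on the hardness of simulating in-place machines. We also do not know whether the term $2^{\eta k}$ in Theorem~\ref{thm:main} can be removed, which would make preprocessing polynomial whenever $D$ is. Finally, a character class counts here as one transition per letter, and it would be useful to have the same time per symbol when it counts as a single transition.

\end{document}
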